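\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}
\newtheorem{design}{Design}
\newcommand{\qed}{\hfill \mbox{\rule{0.5em}{0.5em}}}
\newcommand{\pf}{\noindent {\bf Proof:} }
\newcommand{\CR}{{\cal R}}
\newcommand{\CE}{{\cal E}}
\newcommand{\bfr}{{\bf r}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\bD}{\overline{D}}

\begin{document}
\title{{\bf The Mantel-Haenszel Method without Stability Conditions:
Optimal normal approximation and finite sample inference under cohort
sampling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inference on rate ratios in cohort and nested case-control studies
rests on limit theorems which assume that the risk sets stabilize as
the cohort grows. We show that when exposures are bounded, and
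individuals fail independently given their exposure and censoring
histories, no such assumption is needed. Let $U$ be the
Mantel-Haenszel, log rank or partial likelihood score and $V$ its
usual variance estimate. Then $U/\sqrt V$ is within $C/\sqrt{EV}$ of
the standard normal distribution, its tails obey a Cram\'er type
bound, and $P(U\ge z\sqrt V+C(1+z^2))\le 1-\Phi(z)$ for all $z\ge0$.
These statements hold for every cohort size, baseline hazard,
stratification and pattern of entry and censoring, with time dependent
exposures, in the full cohort and under random sampling, matching and
counter matching. A single continuity correction therefore makes the
classical tests and intervals valid in finite samples at no asymptotic
cost. The rate and the correction are of optimal order. The same rate
holds for the Mantel-Haenszel estimator, and for the partial
likelihood estimator with several covariates.
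\end{abstract}

\section{Introduction}
\label{introduction}

The procedure of Mantel and Haenszel (1959), the log rank test of
Mantel (1966) and the partial likelihood methods of Cox (1972) are all
used in the same way. A sum $U$ of `observed minus expected' terms,
one for each failure, is divided by the square root of an estimated
variance $V$ and referred to the normal distribution. Goldstein and
Langholz (2007), hereafter GL, building on Zhang, Fujii and Yanagawa
(2000), justified this practice for the Mantel-Haenszel estimator
under the control sampling schemes of Borgan, Goldstein and Langholz
(1995), hereafter BGL.

Like Andersen and Gill (1982), GL and BGL prove limit theorems under
stability conditions: averages over the risk sets must converge, the
cumulative hazard must be finite, and the information must grow in
proportion to the cohort. A separate theory covers many small
independent strata (Breslow (1981), Greenland and Robins (1985)).
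Neither theory says how good the approximation is for a given cohort,
and it can be poor when the exposure is rare or the significance level
small (Kellerer and Chmelevsky (1983), Vandin et al.\ (2015)). Exact
methods have not filled the gap. Permutation tests require equal
censoring in the exposure groups, and their adaptations to unequal
censoring are approximate (Heinze, Gnant and Schemper (2003), Wang,
Lagakos and Gray (2010)). Samuelsen (2003) discusses the obstacles to
exact inference in the proportional hazards model. The sequential test
of ter Schure et al.\ (2024) is valid for all sample sizes, but pays
for its protection against optional stopping with a loss of power that
persists in large samples.

Here we show that the accuracy of the normal approximation is
controlled by the one number $v=EV$, which $V$ itself estimates.
With $\Phi$ the standard normal distribution function and
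$\bPhi=1-\Phi$, we prove
\begin{equation}
\label{BE}
\sup_z\,|P(U\le z\sqrt V)-\Phi(z)|\le C/\sqrt v,
\end{equation}
and, with no reference even to $v$,
\begin{equation}
\label{exact}
P\left(U\ge z\sqrt V+C(1+z^2)\right)\le\bPhi(z)
\quad\mbox{for all $z\ge0$.}
\end{equation}
Both follow from a bound on the relative error in the tails. For the
log rank statistic, and for the full cohort partial likelihood score
at any rate ratio, $C$ is an absolute constant. In the other cases it
depends only on a bound for the rate ratio.

Mantel and Haenszel subtracted $1/2$ from $|U|$ as a correction for
continuity. Inequality (\ref{exact}) says that a correction of this
kind, with a larger constant, guarantees the level of the test in
every cohort. By (\ref{BE}) and Proposition \ref{concentration} below,
at a fixed level the corrected and uncorrected tests disagree with
null probability $O(v^{-1/2})$, so they have the same power against
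contiguous alternatives. Our constants are effective, but we have not
optimized them, and the values given by the proofs are too large for
practical use.

We know of no earlier bounds of this generality. Edgeworth expansions
for these statistics (Gu (1992), Lai and Wang (1993)) concern
identically distributed individuals drawn from a fixed law. General
martingale bounds, such as those of Bolthausen (1982) and of Fan et
al.\ (2019), involve the fluctuation of the conditional variance, and
lose a logarithmic factor even when it is constant. For sums of
independent variables, the analogue of our tail bound is due to Jing,
Shao and Wang (2003), and (\ref{exact}) has the form of Tusn\'ady's
inequality for the binomial (see Bretagnolle and Massart (1989)).

We now describe the model. Each member $i$ of a cohort
$\CR=\{1,\ldots,n\}$, followed over $[0,\tau]$, has an exposure
$Z_i(t)\in[0,1]$, a stratum $\sigma_i(t)$, a sampling class $C_i(t)$,
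and an indicator $O_i(t)$ that $i$ is under observation at $t$ if not
yet failed. These paths may have any joint distribution; we condition
on them throughout. Given the paths, the failure times are
independent, with hazards
\begin{equation}
\label{hazard}
h_i(t)=O_i(t)\lambda_{\sigma_i(t)}(t)\rho_i(t).
\end{equation}
The baseline hazards $\lambda_\sigma$ are arbitrary, and $\rho_i(t)$
is the relative risk. In GL, $\rho_i=\phi_0^{Z_i}$, but we also allow
it to involve other covariates. Independence excludes censoring rules
which react to the failures of others, as GL permit; we will see that
(\ref{exact}) is false for such rules.

When $i$ fails at time $t$, a set $\bfr\ni i$ is drawn with
probability $\pi_t(\bfr|i)$ from those at risk in the stratum of $i$,
and its members receive the weights
\begin{equation}
\label{weights}
w_j=\frac{\pi_t(\bfr|j)}{\sum_{l\in\bfr}\pi_t(\bfr|l)},
\end{equation}
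with $w_j=0$ for $j\notin\bfr$. We treat the four designs of GL. In
each, a group with too few members at risk is sampled completely.

\begin{design}
The Full Cohort. The set $\bfr$ is the whole risk set of the stratum.
\end{design}
\begin{design}
Nested Case-Control Sampling. There is one stratum, and the failure is
joined by $m-1$ controls drawn at random without replacement.
\end{design}
\begin{design}
Matching. There are any number of strata, and Design 2 is used within
each, with $m$ depending on the stratum.
\end{design}
\begin{design}
Counter Matching. Controls are drawn at random so that $\bfr$,
including the failure, has $m_l\ge1$ members in each sampling class
$l$.
\end{design}

At the failure of $i$, put $s_q=\sum_jw_j\rho_j(Z_i-Z_j)^q$ for
$q=0,1,2$. Then $U$ and $V$ are the sums over all failures of terms
$x$ and $y$, given for the Mantel-Haenszel method by
\begin{equation}
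\label{MH}
x=s_1,\qquad y=s_0s_2-s_1^2,
\end{equation}
and for the partial likelihood by
\begin{equation}
\label{PL}
x=s_1/s_0,\qquad y=(s_0s_2-s_1^2)/s_0^2.
\end{equation}
For a binary exposure, let $f=\sum_jw_jZ_j$ be the weighted fraction
exposed in the sampled set, and
\begin{equation}
\label{Rjk}
R_{10}=\sum_{\rm exposed\ failures}(1-f),\quad
R_{01}=\sum_{\rm unexposed\ failures}f,\quad
H=\sum_{\rm all\ failures}f(1-f).
\end{equation}
Then (\ref{MH}) gives $U=R_{10}-\phi_0R_{01}$ and $V=\phi_0H$, and the
Mantel-Haenszel estimator is $\hat\phi=R_{10}/R_{01}$. In Design 1
with $\phi_0=1$, $U/\sqrt V$ is the log rank statistic. For exposure
levels $\alpha_0<\cdots<\alpha_\eta$, (\ref{MH}) gives the combination
$\sum_{j<k}(\alpha_j-\alpha_k)G_{jk}(\phi_0)$ of the estimating
functions of GL.

The proofs rest on the observation that an individual influences $U$
at a rate no larger than a multiple of that individual's own hazard.
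The total influence therefore has exponential tails, however long the
follow up. Section \ref{model} formalizes this property and shows that
it forces $V$ to concentrate, so that stability is a consequence of
the model. Section \ref{normal} proves (\ref{BE}) and (\ref{exact}),
and Section \ref{estimation} treats estimators and confidence
intervals. In Section \ref{examples} we verify our conditions for
Designs 1--4 and show that the bounds are of optimal order.

The technique combines Cram\'er's change of measure with Stein's
method, as in Rai\v{c} (2007). We use Stein's method on the Poisson
space, which goes back to Peccati et al.\ (2010) and was applied to
counting processes by Torrisi (2016) and Hillairet et al.\ (2022).

\section{The Counting Process Model and the Influence of an Individual}
\label{model}

All functions are assumed measurable. We take
$\int_0^\tau h_i(t)dt<\infty$ for all $i$. No bound depends on these
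integrals, so if they are finite only on $[0,\tau']$ for each
$\tau'<\tau$, our results follow on letting $\tau'\uparrow\tau$.

Let $\xi$ denote the random input used to select the controls for one
failure. Let $\Pi$ be a Poisson process of points $e=(t,i,\xi)$ with
mean measure
$$
\mu(de)=\mu_t(i,d\xi)\,dt,\qquad \mu_t(i,d\xi)=h_i(t)P(d\xi).
$$
The failure time $T_i$ is the time of the first point labelled $i$,
and is infinite if there is none. The set $R_t=\{k:T_k\ge t\}$ is
predictable.

For $R\subset\CR$, let $x(e,R)$ and $y(e,R)$ be the terms that would
be recorded at $e=(t,i,\xi)$ if $R$ were the set of those yet to fail.
Both are zero when $i\notin R$. An omitted argument $R$ always stands
for $R_t$. The first condition expresses that $U$ is a martingale
whose variance $V$ estimates without bias.

\begin{condition}
\label{centered}
For all $e,t$ and $R$ we have $|x|\le1$, $0\le y\le1$, and
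$$
\int x\,d\mu_t=0,\qquad \int x^2d\mu_t=\int y\,d\mu_t=:v_t(R).
$$
\end{condition}

Set
$$
U=\sum_{e\in\Pi}x(e),\quad V=\sum_{e\in\Pi}y(e),\quad
V^*=\sum_{e\in\Pi}x(e)^2,\quad J=\int_0^\tau v_t\,dt,
$$
so that $v=EV=EV^*=EJ$. With
$\nabla_kx(e,R)=x(e,R)-x(e,R\setminus\{k\})$, and $\nabla_ky$ defined
likewise, the influence of individual $k$ is measured by
$$
d_k=|\nabla_kx|+|\nabla_ky|,\qquad a_k=\int d_k\,d\mu_t,\qquad
q_k=\frac{a_k^2}{h_k}+\int d_k^2\,d\mu_t,
$$
where $0/0=0$. All three vanish if $k\notin R$, and $d_k=|x|+y$ at a
point labelled $k$.

\begin{condition}
\label{influence}
There is a constant $K\ge1$ such that for all $e,t,R$ and $k$,
$$
\sum_jd_j\le K,\qquad a_k\le Kh_k,\qquad \sum_jq_j\le Kv_t.
$$
\end{condition}

These conditions are properties of the design, and in Section
\ref{examples} we show that they hold whatever the cohort. If they
hold for $(x,y)$ they hold for $(-x,y)$, and, with $9K$ in place of
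$K$, for $(x,x^2)$. Hence our results also apply to the optional
variation estimator $V^*$. In this section and the next, $c$ and $C$
denote positive constants that depend only on $K$ and may change from
line to line.

\begin{proposition}
\label{concentration}
Let Conditions \ref{centered} and \ref{influence} hold. There is
$c_0>0$, depending only on $K$, such that if $X$ is any of $J-v$,
$V-v$, $V^*-v$ and $U$, then
\begin{equation}
\label{mgf}
\log Ee^{uX}\le Cu^2v\quad\mbox{for $|u|\le c_0$.}
\end{equation}
In particular, $P(|X|\ge b)\le2\exp(-c\min(b,b^2/v))$ for $b>0$.
\end{proposition}

\pf The variable $J$ is a bounded function of the independent
variables $T_1,\ldots,T_n$, and
$J_k=\int_0^\tau v_t(R_t\setminus\{k\})dt$ does not involve $T_k$.
In this situation the modified logarithmic Sobolev inequality
(Boucheron, Lugosi and Massart (2013), Theorem 6.6) states that
$$
uE[Je^{uJ}]-Ee^{uJ}\log Ee^{uJ}\le
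\sum_kE\left[e^{uJ}\left(e^{-u(J-J_k)}-1+u(J-J_k)\right)\right].
$$
As $1-e^s+se^s\le s^2e^{|s|}$, the right side is at most
\begin{equation}
\label{lsi}
u^2\sum_kE\left[e^{uJ_k}(J-J_k)^2e^{|u(J-J_k)|}\right].
\end{equation}

Fix $k$ and $|u|\le1/(2K)$, and condition on $T_j$, $j\ne k$; this
determines $R_t$ for $t\le T_k$. On the time scale $s=\int_0^th_k$,
individual $k$ fails at a unit exponential time $\omega$. Let
$b(s)\in[0,K]$ be the ratio $a_k/h_k$ on this scale, computed with $k$
still present, and put $b(s)=0$ beyond the end of follow up. Since
$|v_t(R)-v_t(R\setminus\{k\})|\le a_k$,
$$
|J-J_k|\le A(\omega),\quad\mbox{where}\quad A(s)=\int_0^sb,
\qquad\mbox{and}\qquad\int_0^\omega b^2\le\int_0^\tau q_k\,dt.
$$
Let $s_*\le\infty$ be the first time at which $A=1$. Beyond $s_*$ we
have $A(s)\le1+K(s-s_*)$, so
$$
E[A(\omega)^2e^{|u|A(\omega)}]\le CE[(A(\omega)\wedge1)^2]
\le4C\int_0^{s_*}b(s)^2e^{-s}ds.
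$$
The last step is Hardy's inequality: if $F$ is bounded and Lipschitz
with $F(0)=0$, then $EF(\omega)^2=2E[F(\omega)F'(\omega)]$, whence
$EF(\omega)^2\le4EF'(\omega)^2$. On the other hand $|u|A(\omega)\le1$
when $s\le s_*$ and $s\le\omega\le s+1$, and therefore
$$
E\left[e^{u(J-J_k)}\int_0^\omega b^2\right]\ge
e^{-2}\int_0^{s_*}b(s)^2e^{-s}ds.
$$
Comparing the last two displays and removing the conditioning,
(\ref{lsi}) is at most
$Cu^2E[e^{uJ}\sum_k\int q_kdt]\le Cu^2E[Je^{uJ}]$.

Thus $\psi(u)=\log Ee^{uJ}$ satisfies $(\psi(u)/u)'\le C\psi'(u)$, and
$\psi(u)/u\to v$ as $u\to0$. Integrating from zero gives
$\psi(u)\le uv/(1-Cu)$ for small $u$ of either sign, which is
(\ref{mgf}) for $J-v$.

Each of $U$, $V-J$ and $V^*-J$ has the form
$X=\sum_{e\in\Pi}m(e)-\int m\,d\mu$, with $m$ predictable, $|m|\le1$
and $\int m^2d\mu\le J$. The exponential martingale gives
$E\exp(2uX-4u^2J)\le1$ for $|u|\le1/2$. By the Cauchy-Schwarz
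inequality, $Ee^{uX}\le(Ee^{4u^2J})^{1/2}\le e^{Cu^2v}$ for small $u$.
A second use of that inequality gives (\ref{mgf}) for $V-v$ and
$V^*-v$. The tail bound follows from Markov's inequality. \qed

For a function $F$ of $\Pi$ let $D_eF=F(\Pi\cup\{e\})-F(\Pi)$. Adding
a point at time $t$ does not change $R_t$, so the Mecke equation (Last
and Penrose (2018), Theorem 4.1) gives
\begin{equation}
\label{mecke}
E[UF]=E\int x(e)(F+D_eF)\,\mu(de)\quad\mbox{for bounded $F$.}
\end{equation}
Adding $e=(t,k,\xi)$ deletes $k$ from all later risk sets, so that
\begin{equation}
\label{DU}
D_eU=x(e)-\sum_{e'\in\Pi:\,t'>t}\nabla_kx(e'),
\end{equation}
and similarly for $V$. Define the accumulated influence of $k$ by
$$
B_k(t)=\sum_{e'\in\Pi:\,t'\le t}d_k(e')+\int_0^ta_k(s)\,ds,\qquad
B_k=B_k(\tau),
$$
and for $e=(t,k,\xi)$ put $\bD_e=d_k(e)+B_k$. Then $|D_eU|$ and
$|D_eV|$ are at most $\bD_e$. The part of the variance in Stein's
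method will be played by
$$
\Gamma=\int x(e)D_eU\,\mu(de).
$$

\section{Normal Approximation of $U/\sqrt V$}
\label{normal}

Conditions \ref{centered} and \ref{influence} are in force throughout
this section. Until Theorem \ref{main} we assume $v\ge1$, fix $z\ge0$,
and suppose that
$$
\theta=z/\sqrt v\le\theta_0,
$$
where $\theta_0\le1/4$ is a sufficiently small constant depending only
on $K$. Let
$$
\ell=1+\theta x+\frac{\theta^2}{2}(x^2-y),\qquad
S=\frac1\theta\sum_{e\in\Pi}\log\ell(e),
$$
with $S=U$ when $\theta=0$. We have $1/2\le\ell\le3/2$ and
$\int(\ell-1)d\mu_t=0$. By Girsanov's theorem for point processes,
$dQ=e^{\theta S}dP$ defines a probability under which $\Pi$ has
compensator $\ell\,d\mu$. When $z=0$, $Q=P$.

As a function of $(x,y)$, the difference $\theta^{-1}\log\ell-x$
vanishes at the origin, has partial derivatives of order $\theta$, and
equals $-\theta y/2+O(\theta^2(x^2+y))$. Hence
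\begin{equation}
\label{SU}
|S-U+\theta V/2|\le C\theta^2(V+V^*),\qquad
|D_eS-D_eU|\le C\theta\bD_e.
\end{equation}

\begin{lemma}
\label{tilted}
We have $E_QJ\le Cv$ and $E_Q\int(\ell-1)^2d\mu\le Cz^2$. For each $X$
in Proposition \ref{concentration}, $E_Q|X|\le C(1+z)\sqrt v$.
\end{lemma}

\pf The relative entropy of $Q$ with respect to $P$ is
$$
E_Q\int\ell\log\ell\,d\mu\le E_Q\int(\ell-1)^2d\mu\le3\theta^2E_QJ.
$$
By Jensen's inequality, $E_QY\le3\theta^2E_QJ+\log Ee^Y$ for every
bounded $Y$. Taking $Y=c_0(J-v)$ gives $E_QJ\le Cv$ once
$3\theta_0^2\le c_0/2$, and the second claim follows. For the third,
take $Y=u|X|$ with $u=c_0(1+z)/(2\sqrt v)\le c_0$ and use
(\ref{mgf}). \qed

The next lemma is the main step. It shows that the influences, though
unbounded and dependent, are in aggregate no larger than the
information.

\begin{lemma}
\label{aggregate}
There are positive constants $\epsilon$ and $C_1$, depending only on
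$K$, such that
$$
G=J+\sum_kB_k^2e^{\epsilon B_k}\qquad\mbox{and}\qquad
\CE=|\Gamma-v|+(G-C_1v)^+
$$
satisfy
\begin{equation}
\label{pathwise}
\int|x(e)|\,\bD_e\exp(\epsilon\bD_e/2)\,\mu(de)\le CG,
\end{equation}
\begin{equation}
\label{errors}
E_Q\CE\le C(1+z)\sqrt v\qquad\mbox{and}\qquad E\CE^2\le Cv.
\end{equation}
\end{lemma}

\pf Let $0<\epsilon\le\epsilon_0=1/(296K)$ and
$\Psi(b)=b^2e^{\epsilon b}$. For $b\ge0$ and $0\le d\le K$,
\begin{equation}
\label{increment}
\Psi(b+d)-\Psi(b)\le d\Psi'(b+d)\le
11(bd+d^2+\epsilon b^2d)e^{\epsilon b}.
\end{equation}
Consider the bounded process
$$
L_t=\sum_k\Psi(B_k(t))\left(1+{\bf 1}(T_k>t)\right),
$$
and write $b_k=B_k(t-)$. The process increases as influence
accumulates, but loses $\Psi(b_k)$ when $k$ fails, which under $Q$
happens at rate at least $h_k/2$. By (\ref{increment}) and
$\ell\le3/2$, its compensator under $Q$ has derivative at most
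$$
\sum_{k\in R_t}e^{\epsilon b_k}\left[37\left(b_ka_k+\int d_k^2d\mu_t
+\epsilon b_k^2a_k\right)-\frac12h_kb_k^2\right].
$$
Now $37\epsilon a_k\le h_k/8$ and
$37b_ka_k\le h_kb_k^2/8+Ca_k^2/h_k$, so the $k^{th}$ summand is at
most $e^{\epsilon b_k}(Cq_k-h_kb_k^2/4)$. Since $q_k\le2K^2h_k$, we
have $Cq_k\le h_kb_k^2/8$ when $b_k$ exceeds a constant, and otherwise
$e^{\epsilon b_k}$ is bounded. In both cases the summand is at most
$Cq_k-h_k\Psi(b_k)/8$. As $\sum_kq_k\le Kv_t$,
\begin{equation}
\label{lyapunov}
L_\tau+\frac18\int_0^\tau\sum_{k\in R_t}h_k\Psi(b_k)\,dt\le CJ+M,
\end{equation}
where $M$ is the final value of the $Q$ martingale part of $L$. Taking
expectations with $\epsilon=\epsilon_0$,
\begin{equation}
\label{energy}
E_Q\int_0^\tau\sum_{k\in R_t}h_kb_k^2e^{\epsilon_0b_k}dt\le Cv.
\end{equation}

From now on let $\epsilon=\epsilon_0/3$. By (\ref{increment}), the
Cauchy-Schwarz inequality and $\sum_kd_k\le K$, the squared jump of
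$L$ at a point labelled $i\in R_t$ is at most
$$
C\sum_kd_k(b_k^2+d_k^2+b_k^4)e^{2\epsilon b_k}+2\Psi(b_i)^2\le
C\sum_k\left(d_k^2+d_kb_k^2e^{\epsilon_0b_k}\right)
+Cb_i^2e^{\epsilon_0b_i}.
$$
Integrating, and using $a_k\le Kh_k$, $\sum_kq_k\le Kv_t$ and
(\ref{energy}), we obtain $E_QM^2\le Cv$. By (\ref{lyapunov}),
$G\le C_1J+M$ for a suitable $C_1$, and so
\begin{equation}
\label{Gbound}
(G-C_1v)^+\le C_1|J-v|+|M|.
\end{equation}

Turning to $\Gamma$, (\ref{DU}) and Fubini's theorem give
$$
J-\Gamma=\sum_{e\in\Pi}\nu(e),\qquad
\nu(e)=\sum_k\zeta_k(t)\nabla_kx(e),
$$
where $\zeta_k(t)$ is the integral of $x\,d\mu$ over the points
labelled $k$ that precede $t$. The function $\nu$ is predictable, and
$\int\nu\,d\mu_t=0$ by Condition \ref{centered} applied to $R_t$ and
$R_t\setminus\{k\}$. Since $|\zeta_k(t)|\le b_k$,
$$
\int\nu^2d\mu_t\le K\sum_ka_kb_k^2\le K^2\sum_{k\in R_t}h_kb_k^2,
$$
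and $E_Q\int\nu^2d\mu\le Cv$ by (\ref{energy}). Under $Q$, therefore,
$J-\Gamma$ is the sum of a martingale term with second moment at most
$Cv$ and of $\int\nu(\ell-1)d\mu$. By Lemma \ref{tilted} and the
Cauchy-Schwarz inequality the latter has absolute mean at most
$Cz\sqrt v$. With (\ref{Gbound}) and Lemma \ref{tilted} this proves
the first part of (\ref{errors}). The second part follows from the
same bounds at $z=0$, as $E(J-v)^2\le Cv$ by (\ref{mgf}).

Finally, at a point labelled $k$ we have $|x|\le d_k\le2$, and the
integrand in (\ref{pathwise}) is at most
$C(d_k^2+d_kB_ke^{\epsilon B_k/2})$. Here $d_k^2\le2(x^2+y)$, whose
integral over all points is $4J$, while the integral of $d_k$ over the
points labelled $k$ is at most $B_k$. \qed

\begin{lemma}
\label{stein}
Let $W=(S-\theta v/2)/\sqrt v$. Then
$$
\Delta:=\sup_b|Q(W\le b)-\Phi(b)|\le C(1+z^2)/\sqrt v.
$$
\end{lemma}

\pf Write $D=D_eS$. For $\theta_0$ small, $|D|\le2\bD_e$ by
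(\ref{SU}), and $2\theta\le\epsilon/4$. So (\ref{pathwise}) gives
\begin{equation}
\label{moments}
\int|x|\,\bD_e(1+|D|)^3e^{\theta|D|}d\mu\le CG.
\end{equation}
Let $\Gamma_0=\int xe^{\theta D}d\mu$ and
$\Gamma_1=\int xDe^{\theta D}d\mu$. From $\int x\,d\mu=0$, (\ref{SU})
and (\ref{moments}),
$$
|\Gamma_0-\theta\Gamma|\le C\theta^2G,\qquad
|\Gamma_1-\Gamma|\le C\theta G.
$$
Also, by (\ref{SU}),
$$
|\sqrt vW-(U-\Gamma_0)|\le|\Gamma_0-\theta v|+\theta|V-v|
+C\theta^2(V+V^*).
$$
As $E_QG\le Cv$ by (\ref{errors}), Lemmas \ref{tilted} and
\ref{aggregate} yield
\begin{equation}
\label{twoerrors}
E_Q|\Gamma_1-v|\le C(1+z)\sqrt v,\qquad
E_Q|\sqrt vW-(U-\Gamma_0)|\le C(1+z^2).
\end{equation}
Lemma \ref{tilted} and (\ref{SU}) also give $E_Q|W|\le C(1+z)$.

Fix $b$ and $\delta\ge v^{-1/2}$. Let $g$ equal one on $(-\infty,b]$,
zero on $[b+\delta,\infty)$, and be linear in between. Since $g$ is an
average of indicators of half lines, the bounded solution of Stein's
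equation
$$
f'(u)-uf(u)=g(u)-\int g\,d\Phi
$$
has $|f|\le1$ and $|f'|\le1$ (Chen, Goldstein and Shao (2011), Lemma
2.3). Differentiating the equation, almost everywhere
\begin{equation}
\label{second}
|f''(u)|\le1+|u|+\delta^{-1}{\bf 1}(b\le u\le b+\delta).
\end{equation}
Identity (\ref{mecke}) with $F=e^{\theta S}f(W)$ may be written
$$
E_Q[(U-\Gamma_0)f(W)]=v^{-1/2}E_Q[\Gamma_1f'(W)]+E_Q\Omega,
$$
where
$$
\Omega=\int xe^{\theta D}\left[f(W+D/\sqrt v)-f(W)
-f'(W)D/\sqrt v\right]d\mu.
$$
So by (\ref{twoerrors}),
\begin{equation}
\label{steinbound}
\left|E_Qg(W)-\int g\,d\Phi\right|\le
\left(C(1+z^2)+E_Q|\Omega|\right)/\sqrt v.
\end{equation}

By $|f'|\le1$ and (\ref{moments}), $|\Omega|\le CG/\sqrt v$. On the
event $G>2C_1v$ we have $G\le2\CE$, so this event contributes at most
$C(1+z)$ to $E_Q|\Omega|$. To treat its complement, let
$\kappa(u)=\min(1,\delta^2/(u-b)^2)$. If $[b,b+\delta]$ contains a
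point within $|D|/\sqrt v$ of $W$, then $|W-b|\le\delta(1+|D|)$, and
so $(1+|D|)^2\kappa(W)\ge1$. Hence (\ref{second}) and (\ref{moments})
show that, when $G\le2C_1v$,
$$
|\Omega|\le C\left(1+|W|+\delta^{-1}\kappa(W)\right).
$$
The function $\kappa$ has integral $4\delta$ and total variation $2$,
so $E_Q\kappa(W)\le2\delta+2\Delta$. Substituting in
(\ref{steinbound}), and bounding the indicator of a half line above
and below by functions of the form $g$, we arrive at
$$
\Delta\le\delta+\frac{C(1+z^2)}{\sqrt v}
+\frac{C_2\Delta}{\delta\sqrt v},
$$
where $C_2\ge1$ does not depend on $\delta$. Take
$\delta=2C_2/\sqrt v$. \qed

We now drop the restrictions on $v$ and $z$.

\begin{theorem}
\label{main}
Under Conditions \ref{centered} and \ref{influence} there is a
constant $C$, depending only on $K$, such that if $v>0$, $z\ge0$ and
$\eta=(1+z^3)/\sqrt v$, then
\begin{equation}
\label{cramer}
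(1-C\eta)\bPhi(z)\le P(U>z\sqrt V)\le P(U\ge z\sqrt V)
\le e^{C\eta}\bPhi(z).
\end{equation}
Moreover (\ref{BE}) holds for $v>0$, and (\ref{exact}) holds for every
$v\ge0$. The same statements are true of $-U$.
\end{theorem}

\pf We use the elementary facts that the normal hazard function
$\Phi'(u)/\bPhi(u)$ lies between $(1+u)/3$ and $1+u$ for $u\ge0$, and
is at most one for $u\le0$. In particular
$\bPhi(z)\ge e^{-2(1+z^2)}$.

If $v<1$ or $z>\theta_0\sqrt v$, then $\eta\ge c(1+z^2)$, and
(\ref{cramer}) is trivial for large $C$. Otherwise the lemmas apply.
We have $dP/dQ=\exp(-zW-z^2/2)$, and the function
$e^{-zu}{\bf 1}(u>b)$ has total variation at most $2e^{-zb}$. Thus for
all real $b$,
\begin{equation}
\label{untilt}
|P(W>b)-\bPhi(z+b)|\le2\Delta e^{-z^2/2-zb}\le C\eta e^{-zb}\bPhi(z).
\end{equation}
As $z\sqrt V=\theta\sqrt{vV}$, (\ref{SU}) gives
$$
|U-z\sqrt V-\sqrt vW|\le\frac\theta2(\sqrt V-\sqrt v)^2
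+C\theta^2(V+V^*).
$$
Let ${\cal A}$ be the event that $(V-v)^2\le(1+z)v^{3/2}$ and
$V^*\le2v$. On ${\cal A}$ the right side is less than $b\sqrt v$,
where $b=C(1+z^2)/\sqrt v$. Therefore both probabilities in
(\ref{cramer}) lie between $P(W>b)-P({\cal A}^c)$ and
$P(W>-b)+P({\cal A}^c)$. By Proposition \ref{concentration}, for
$\theta_0$ small,
$$
P({\cal A}^c)\le4e^{-c(1+z)\sqrt v}\le Cv^{-1/2}e^{-z^2}
\le C\eta\bPhi(z).
$$
Since $(1+z)b\le C\eta$, and
$$
\bPhi(z-b)\le e^{(1+z)b}\bPhi(z),\qquad
\bPhi(z+b)\ge(1-(1+z)b)\bPhi(z),
$$
(\ref{cramer}) follows from (\ref{untilt}). It holds for $-U$ because
the conditions hold for $(-x,y)$.

For (\ref{BE}) we may assume $v\ge1$. When $0\le z\le v^{1/6}$ the
error in (\ref{cramer}) is at most $C\eta\bPhi(z)\le C/\sqrt v$. For
larger $z$, monotonicity shows that the probabilities and $\bPhi(z)$
are all at most $C\bPhi(v^{1/6})\le C/\sqrt v$. For negative $z$
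consider $-U$.

It remains to prove (\ref{exact}). Let $C_3$ be the constant in
(\ref{cramer}), let $A=3(32C_3+1)$, and let $c_1\le1/A$ be small.
Suppose first that $1+z\le c_1\sqrt v$, and put
$z'=z+A(1+z^2)/\sqrt v$. Then $z'\le1+2z$, so that
$1+z'^3\le32(1+z^3)$, while $\bPhi(z')\le e^{-A\eta/3}\bPhi(z)$. By
(\ref{cramer}),
$$
P(U\ge z'\sqrt V)\le e^{-\eta}\bPhi(z)\le
\left(1-\frac1{2\sqrt v}\right)\bPhi(z).
$$
Since $v\ge c_1^{-2}$ and $\bPhi(z)\ge\exp(-2c_1^2v)$, for $c_1$ small
we also have
$$
P(V>4v)\le2e^{-cv}\le\bPhi(z)/(2\sqrt v).
$$
When $V\le4v$, the inequality $U\ge z\sqrt V+2A(1+z^2)$ implies
$U\ge z'\sqrt V$, which proves (\ref{exact}) in this case. If instead
$1+z>c_1\sqrt v$, then (\ref{mgf}) gives
$$
P(U\ge b)\le\exp(-c_0b+C(1+z^2)).
$$
This is at most $e^{-2(1+z^2)}\le\bPhi(z)$ when $b$ is a large enough
multiple of $1+z^2$. \qed

\section{Rate Ratio Estimation}
\label{estimation}

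The theorems of this section use the verification of Conditions
\ref{centered} and \ref{influence} in Section \ref{examples}, which
does not depend on them. A statistic may be given any value on the
event where it is undefined. We begin with the Mantel-Haenszel
estimator. The standard error below has the form proposed by Greenland
and Robins (1985), and intervals obtained by inverting the estimating
function were proposed by Sato (1990).

\begin{theorem}
\label{MHtheorem}
Let the exposure be binary, $\rho_i=\phi_0^{Z_i}$ with
$\phi_0\in[1/M,M]$, and let any of Designs 1--4 be used. There is a
constant $C$, depending only on $M$, such that in the notation of
(\ref{Rjk}),
$$
\sup_z\left|P\left(\sqrt{\frac{R_{10}R_{01}}{H}}\,
\log\frac{\hat\phi}{\phi_0}\le z\right)-\Phi(z)\right|
\le\frac{C}{\sqrt{EH}}.
$$
For every $z\ge0$ the interval
\begin{equation}
\label{interval}
\left\{\phi\in[1/M,M]:\
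|R_{10}-\phi R_{01}|<z\sqrt{\phi H}+C(1+z^2)\right\}
\end{equation}
contains $\phi_0$ with probability at least $1-2\bPhi(z)$.
\end{theorem}

\pf Dividing the relative risks by $\max(1,\phi_0)$ places them in
$[1/M,1]$, as Proposition \ref{designs} requires, and rescales $U$ and
$\sqrt V$ by the same bounded factor. So Theorem \ref{main} applies to
$U=R_{10}-\phi_0R_{01}$ and $V=\phi_0H$, with constants depending on
$M$. The coverage statement is (\ref{exact}) for $U$ and $-U$.

For the first claim we may assume that $v$ is large. Let
$T=U/\sqrt V$, $s^2=H/(R_{10}R_{01})$ and
$T^*=s^{-1}\log(\hat\phi/\phi_0)$, so that $T=(2/s)\sinh(sT^*/2)$.
Outside an event of probability $C/\sqrt v$ we have $V\ge v/2$ and
$|T|\le v^{1/6}$. Then $|R_{10}-\phi_0R_{01}|\le Cv^{-1/3}H$, and as
$R_{10}+R_{01}\ge H$, both $R_{10}$ and $R_{01}$ exceed $cH$. Hence
$s^2\le C/v$ and
$$
|T-T^*|\le s^2|T|^3/24\le C/\sqrt v.
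$$
Now apply (\ref{BE}). \qed

The endpoints of (\ref{interval}) solve quadratic equations in
$\sqrt\phi$, so the interval, like the estimator, is in closed form.
For fixed $z$ and $\phi_0\in(1/M,M)$, the identity for $T$ in the
proof shows that their logarithms are
$\log\hat\phi\pm zs+O_p(1/v)$, in agreement with the usual interval.

For the maximum partial likelihood estimator, or MPLE, we need to
control a quadratic remainder without losing a logarithmic factor.

\begin{lemma}
\label{anti}
Let $(x,y)$ and $(\tilde x,\tilde y)$ satisfy Conditions
\ref{centered} and \ref{influence} for the same $\Pi$ and $K$, with
$v,\tilde v\ge1$. Let $W=U/\sqrt v$, and let $X$ be
$\tilde U/\sqrt{\tilde v}$ or
$(\tilde V-\tilde v)/\sqrt{\tilde v}$. Then for all $b$ and
$\delta>0$,
$$
P\left(|W-b|\le\delta(1+X^2)\right)\le C(\delta+v^{-1/2}),
$$
where $C$ depends only on $K$.
\end{lemma}

\pf We may assume $\delta\ge A/\sqrt v$, for a constant $A\ge1$ chosen
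below. Let $g(u)=\arctan((u-b)/\delta)$ and $F=1+X^4$. On the event in
question $3\delta Fg'(W)\ge1$, so it suffices to show that
$E[Fg'(W)]\le C$. By (\ref{mecke}) and $\int x\,d\mu=0$,
\begin{equation}
\label{weighted}
E\left[F\int x\,D_eg(W)\,d\mu\right]\le
\frac\pi2E|UF|+\frac\pi2E\int|x||D_eF|\,d\mu.
\end{equation}
Each moment of $W$ and $X$ is bounded, by (\ref{mgf}), so
$E|UF|\le C\sqrt v$. At a point labelled $k$,
$$
|D_eF|\le C(1+|X|^3)(\tilde d_k+\tilde B_k+\tilde B_k^4)/\sqrt{\tilde v}.
$$
The integral of $|x|$ over such points is at most $B_k$, so the
Cauchy-Schwarz inequality gives
$$
\int|x||D_eF|\,d\mu\le C(1+|X|^3)(G\tilde G/\tilde v)^{1/2}.
$$
By (\ref{errors}), $EG^2\le Cv^2$ and $E\tilde G^2\le C\tilde v^2$.
Thus the right side of (\ref{weighted}) is at most $C\sqrt v$.

Next, $|g''|\le g'/\delta$, and $g'(u)\le2(1+\bD_e^2)g'(W)$ whenever
$|u-W|\le\delta\bD_e$. Taylor's theorem and (\ref{pathwise}) give
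$$
\int x\,D_eg(W)\,d\mu\ge\frac{g'(W)}{\sqrt v}
\left(\Gamma-\frac{CG}{A}\right)\ge
\frac{g'(W)}{\sqrt v}\left(\frac v2-C\CE\right)
$$
if $A$ is large enough. As $g'\le\sqrt v$ and
$E[F\CE]\le C\sqrt v$, the left side of (\ref{weighted}) is at least
$\sqrt vE[Fg'(W)]/2-C\sqrt v$. \qed

Now let $\rho_i=\exp(\beta_0^{\sf T}{\bf Z}_i)$, where
${\bf Z}_i(t)\in\mathbb{R}^p$ has norm at most $1/2$. The MPLE
$\hat\beta$ of BGL maximizes the product over all failures of
$$
w_i\exp(\beta^{\sf T}{\bf Z}_i)\Big/
\sum_jw_j\exp(\beta^{\sf T}{\bf Z}_j).
$$
Let ${\bf I}(\beta)$ be the observed information,
$\Sigma=E{\bf I}(\beta_0)$, and $v_*$ the least eigenvalue of
$\Sigma$.

\begin{theorem}
\label{MPLE}
Under any of Designs 1--4, for every nonzero
${\bf b}\in\mathbb{R}^p$,
$$
\sup_z\left|P\left(\frac{{\bf b}^{\sf T}(\hat\beta-\beta_0)}
{({\bf b}^{\sf T}{\bf I}(\hat\beta)^{-1}{\bf b})^{1/2}}\le z\right)
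-\Phi(z)\right|\le\frac{C}{\sqrt{v_*}}.
$$
In Design 1 the constant $C$ depends only on $p$. In Designs 2--4 it
depends only on $p$ and an upper bound for $|\beta_0|$.
\end{theorem}

\pf Assume $v_*\ge1$, and let ${\bf U}$ be the score at $\beta_0$. For
a unit vector ${\bf a}$, the pair
$({\bf a}^{\sf T}{\bf U},{\bf a}^{\sf T}{\bf I}(\beta_0){\bf a})$ is
the pair $(U,V)$ given by (\ref{PL}) for the exposure
${\bf a}^{\sf T}{\bf Z}+1/2$, and it has $v\ge v_*$.

Put $\beta=\beta_0+\Sigma^{-1/2}\gamma$. As a function of $\gamma$ the
log partial likelihood is concave, with gradient
${\bf u}=\Sigma^{-1/2}{\bf U}$ at zero and Hessian $-{\bf H}(\gamma)$,
where ${\bf H}(\gamma)=\Sigma^{-1/2}{\bf I}(\beta)\Sigma^{-1/2}$. Let
${\bf a}$ range over the directions of $\Sigma^{-1/2}{\bf e}_j$ and
$\Sigma^{-1/2}({\bf e}_j+{\bf e}_l)$, with ${\bf e}_j$ the coordinate
vectors. Let $X_1,X_2,\ldots$ list the finitely many resulting
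variables $U/\sqrt v$ and $(V-v)/\sqrt v$, and put
$F=1+\max_jX_j^2$. Then $EF\le C$, $|{\bf u}|\le C\sqrt F$, and by
polarization $\|{\bf H}(0)-{\rm Id}\|\le C\sqrt{F/v_*}$.

Moving from $\beta_0$ to $\beta$ changes each conditional probability
within a sampled set by a factor between $e^{-|\beta-\beta_0|}$ and
$e^{|\beta-\beta_0|}$. The same is therefore true of each conditional
variance, and
$$
e^{-|\gamma|/\sqrt{v_*}}{\bf H}(0)\le{\bf H}(\gamma)\le
e^{|\gamma|/\sqrt{v_*}}{\bf H}(0).
$$
For $c$ small, on the event $F\le cv_*$, whose complement has
probability at most $C/v_*$, it follows that
$$
\|{\bf H}(\gamma)-{\rm Id}\|\le C\sqrt{F/v_*}\le1/2
\quad\mbox{for $|\gamma|\le5|{\bf u}|+1$.}
$$
The likelihood is then smaller on the boundary of this ball than at
its center. Its unique maximizer $\hat\gamma$ lies inside, and
satisfies ${\bf u}=\int_0^1{\bf H}(s\hat\gamma)ds\,\hat\gamma$. With
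${\bf e}$ the unit vector in the direction of $\Sigma^{-1/2}{\bf b}$,
the statistic in the theorem is
${\bf e}^{\sf T}\hat\gamma/
({\bf e}^{\sf T}{\bf H}(\hat\gamma)^{-1}{\bf e})^{1/2}$, and so
differs from $W={\bf e}^{\sf T}{\bf u}$ by at most $CF/\sqrt{v_*}$.

The variable $W$ has the form $U/\sqrt v$ with $v\ge v_*$. By Lemma
\ref{stein} with $\theta=0$, its distribution function is within
$C/\sqrt{v_*}$ of $\Phi$. Lemma \ref{anti}, applied to each $X_j$,
gives $P(|W-z|\le CF/\sqrt{v_*})\le C/\sqrt{v_*}$ for all $z$, which
completes the proof. \qed

In particular the MPLE is asymptotically normal along any sequence of
cohorts for which $v_*\to\infty$, however slowly, and whether the
strata are large, small or of mixed sizes.

\section{Examples}
\label{examples}

We first reduce Conditions \ref{centered} and \ref{influence} to a
property of the weights. We consider designs which depend on $R$ only
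through the risk set of the failure's stratum. An individual then has
no influence on failures in other strata, nor any while out of
observation, so we may fix $t$ and work within one such risk set.
Below, $i,j$ and $k$ range over its members, $\lambda$ is its baseline
hazard, and $E$ is expectation over $\xi$.

When $i$ fails, let $w_j^{(k)}$ be the weights obtained from the same
$\xi$ after $k$ is deleted from the risk set, with $w_j^{(i)}=0$. Put
$\Delta_{jk}=|w_j-w_j^{(k)}|$, suppressing the dependence on $i$.

\begin{condition}
\label{stable}
There is a constant $K_0$ such that, for all values of the indices not
summed,
$$
\sum_{j,k}\Delta_{jk}\le K_0,\qquad
\sum_{i,j}E\Delta_{jk}\le K_0,\qquad
\sum_kE\Delta_{jk}\le K_0Ew_j.
$$
\end{condition}

\begin{proposition}
\label{designs}
If Condition \ref{stable} holds and $1/M\le\rho_j\le1$, then
(\ref{MH}) and (\ref{PL}) satisfy Conditions \ref{centered} and
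\ref{influence}, with $K$ depending only on $K_0$ and $M$.
\end{proposition}

\pf By (\ref{weights}), $\pi_t(\bfr|i)=p(\bfr)w_i$, where
$p(\bfr)=\sum_{l\in\bfr}\pi_t(\bfr|l)$. Integration against $\mu_t$ is
thus summation over $\bfr$ and $i$ with the weights
$\lambda p(\bfr)w_i\rho_i$. Neither $s_0$ nor
$$
s_0s_2-s_1^2=\frac12\sum_{j,l}w_jw_l\rho_j\rho_l(Z_j-Z_l)^2
$$
depends on which member of $\bfr$ failed. For both (\ref{MH}) and
(\ref{PL}) we have $\sum_iw_i\rho_ix=0$ and
$\sum_iw_i\rho_ix^2=s_0y$. This proves Condition \ref{centered}, and
shows that with $u_j=|Z_i-Z_j|$,
\begin{equation}
\label{vlower}
v_t\ge c\lambda\sum_\bfr p(\bfr)\sum_{i,j}w_iw_j(Z_i-Z_j)^2
=c\lambda\sum_iE\sum_jw_ju_j^2.
\end{equation}

Both $x$ and $y$ are smooth functions of $(s_0,s_1,s_2)$ on
$[1/M,1]\times[-1,1]^2$ which vanish when $s_1=s_2=0$. Also $|s_1|$
and $s_2$ are at most $\bar u=\sum_jw_ju_j$. Changing first $s_0$ and
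then $(s_1,s_2)$, we find
$$
d_k\le C\sum_j\Delta_{jk}(u_j+\bar u).
$$
This holds for $k=i$ as well, since $d_i\le C\bar u$. As
$\lambda/M\le h_k\le\lambda$, the first two parts of Condition
\ref{stable} give the first two parts of Condition \ref{influence}.
With the Cauchy-Schwarz inequality they also give
$$
q_k\le C\lambda\sum_iE\sum_j\Delta_{jk}(u_j^2+\bar u^2).
$$
Sum over $k$. Apply the third part of Condition \ref{stable} to the
terms in $u_j^2$, and the first part, with
$\bar u^2\le\sum_jw_ju_j^2$, to those in $\bar u^2$. By
(\ref{vlower}), $\sum_kq_k\le Cv_t$. \qed

\medskip
\noindent{\bf Designs 1--4.} Condition \ref{stable} holds with
$K_0=6$, whatever the number of classes and controls. It is enough to
treat counter matching within a stratum, since Designs 2 and 3 are the
case of one class, and Design 1 is that of one class with $m=n$.

Let the risk set have $N$ members, $n_l$ of them in class $l$. We may
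assume $N\ge2$. Take $\xi$ to be a uniformly random ordering of the
cohort, and let the controls in each class be its first eligible
members in this order. A sampled member of class $l$ has weight
$$
w_j=\frac{n_l}{N\min(m_l,n_l)}.
$$

Let $k\ne i$ be in class $l$, and let ${\bf 1}_j$ denote the unit mass
at $j$. If $n_l\le m_l$, put $g_k={\bf 1}_k$ and $\chi_k=0$. If
$n_l>m_l$, let $g_k$ be the uniform distribution on the sampled
members of class $l$, let $k'$ be the first unsampled member of that
class, and put
$$
\chi_k=\frac{n_l-1}{m_l(N-1)}{\bf 1}(k\in\bfr)\le w_k.
$$
In the second case, deleting $k$ lowers $n_l$ by one and, if $k$ was
sampled, replaces $k$ by $k'$. In both cases
\begin{equation}
\label{deletion}
w-w^{(k)}=\frac{g_k-w}{N-1}+\chi_k({\bf 1}_k-{\bf 1}_{k'}).
\end{equation}
Hence $\sum_j\Delta_{jk}\le2/(N-1)+2w_k$ for $k\ne i$, while
$\sum_j\Delta_{ji}=1$. Since $\sum_kw_k=1$, and $Ew_k\le1/N$ for
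$k\ne i$, the first two sums in Condition \ref{stable} are at most
$5$.

For the third sum, $k=i$ contributes $w_j$. As
$\sum_{k\ne i}g_k\le Nw$, the first term of (\ref{deletion})
contributes at most $3w_j$, and the terms $\chi_k{\bf 1}_k$ at most
$w_j$. Finally, if $j\ne i$ belongs to a class with $n_l>m_l$ from
which $r$ controls are drawn, then $P(j\in\bfr)=rP(k'=j)$. The terms
$\chi_k{\bf 1}_{k'}$ therefore contribute at most $Ew_j$ in
expectation, for a total of $6Ew_j$.

\medskip
\noindent{\bf The full cohort partial likelihood.} Here no bound on
the relative risks is needed. Let $p_k=h_k/\sum_jh_j$. Under the
distribution $p$, let $Z$ have mean $\bar Z$ and variance $y$, so that
the failure of $k$ records $x_k=Z_k-\bar Z$ and $y$. Then
$v_t=\sum_kh_kx_k^2=y\sum_kh_k$, and Condition \ref{centered} holds.

Suppose at least two are at risk. Let $\bar Z_k$ and $y_k$ be the mean
and variance after deleting $k$, and $u_k=Z_k-\bar Z_k$. Then
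$$
\bar Z-\bar Z_k=p_ku_k,\qquad x_k=(1-p_k)u_k,\qquad
y=(1-p_k)(p_ku_k^2+y_k).
$$
So $d_k\le p_k(2|u_k|+y_k)$ at the failures of others, which occur at
rate $h_k(1-p_k)/p_k$, and $d_k=|x_k|+y$ at the failure of $k$. It
follows that
$$
\sum_kd_k\le5,\qquad a_k\le h_k(3|x_k|+2y),\qquad
\int d_k^2d\mu_t\le h_k(2x_k^2+10y),
$$
and Condition \ref{influence} holds with $K=38$.

\medskip
\noindent{\bf Sharpness.} Consider the log rank statistic with
$\phi_0=1$ and complete follow up. If there are $2s$ strata, each with
one exposed and one unexposed member, then $V=v=s/2$ and
$P(U=0)\sim(\pi s)^{-1/2}$. So the rate in (\ref{BE}) cannot be
improved.

Next let there be $s$ strata, each with one exposed and nine unexposed
members. With probability $10^{-s}$ the exposed member fails first in
every stratum, and then $U=0.9s$ and $V=0.09s$. For $z^2=2s\log10$ we
have $\bPhi(z)<10^{-s}$, while on this event
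$U-z\sqrt V>s/4>z^2/20$. So the correction in (\ref{exact}) cannot be
of smaller order than $z^2$.

\medskip
\noindent{\bf The need for independence.} Let strata, each with one
exposed and one unexposed member, be observed over consecutive unit
intervals, with unit hazard and $\phi_0=1$. Then $2U$ is the position
of a simple random walk after $4V$ steps. Fix $z$ and $b$, and censor
the whole cohort as soon as $U\ge z\sqrt V+b$. This censoring is
predictable, as in the counting process model of GL. By the law of the
iterated logarithm, $P(U\ge z\sqrt V+b)\to1$ as the number of strata
grows. No continuity correction is therefore valid under all
predictable censoring rules, and (\ref{exact}) cannot be derived from
the martingale property alone.

\begin{thebibliography}{99}
\small

\bibitem{ag} Andersen, P.K. and Gill, R.D. (1982). Cox's regression
model for counting processes: a large sample study. {\em Ann.
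Statist.} {\bf 10}, 1100--1120.

\bibitem{bo} Bolthausen, E. (1982). Exact convergence rates in some
martingale central limit theorems. {\em Ann. Probab.} {\bf 10},
672--688.

\bibitem{bgl} Borgan, \O., Goldstein, L. and Langholz, B. (1995).
Methods for the analysis of sampled cohort data in the Cox
proportional hazards model. {\em Ann. Statist.} {\bf 23}, 1749--1778.

\bibitem{blm} Boucheron, S., Lugosi, G. and Massart, P. (2013). {\em
Concentration Inequalities.} Oxford University Press.

\bibitem{br} Breslow, N. (1981). Odds ratio estimators when the data
are sparse. {\em Biometrika} {\bf 68}, 73--84.

\bibitem{bm} Bretagnolle, J. and Massart, P. (1989). Hungarian
constructions from the nonasymptotic viewpoint. {\em Ann. Probab.}
{\bf 17}, 239--256.

\bibitem{cgs} Chen, L.H.Y., Goldstein, L. and Shao, Q.-M. (2011). {\em
Normal Approximation by Stein's Method.} Springer.

\bibitem{cox} Cox, D.R. (1972). Regression models and life-tables.
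{\em J. Roy. Statist. Soc. B} {\bf 34}, 187--220.

\bibitem{fgls} Fan, X., Grama, I., Liu, Q. and Shao, Q.-M. (2019).
Self-normalized Cram\'er type moderate deviations for martingales.
{\em Bernoulli} {\bf 25}, 2793--2823.

\bibitem{gl} Goldstein, L. and Langholz, B. (2007). Cohort sampling
schemes for the Mantel-Haenszel estimator. {\em Scand. J. Statist.}
{\bf 34}, 137--154. Extended version: arXiv:math/0609333.

\bibitem{gr} Greenland, S. and Robins, J.M. (1985). Estimation of a
common effect parameter from sparse follow-up data. {\em Biometrics}
{\bf 41}, 55--68.

\bibitem{hgs} Heinze, G., Gnant, M. and Schemper, M. (2003). Exact
log-rank tests for unequal follow-up. {\em Biometrics} {\bf 59},
1151--1157.

\bibitem{hhkr} Hillairet, C., Huang, L., Khabou, M. and R\'eveillac,
A. (2022). The Malliavin-Stein method for Hawkes functionals. {\em
ALEA} {\bf 19}, 1293--1328.

\bibitem{jsw} Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003).
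Self-normalized Cram\'er-type large deviations for independent random
variables. {\em Ann. Probab.} {\bf 31}, 2167--2215.

\bibitem{kc} Kellerer, A.M. and Chmelevsky, D. (1983). Small-sample
properties of censored-data rank tests. {\em Biometrics} {\bf 39},
675--682.

\bibitem{lp} Last, G. and Penrose, M. (2018). {\em Lectures on the
Poisson Process.} Cambridge University Press.

\bibitem{ma} Mantel, N. (1966). Evaluation of survival data and two
new rank order statistics arising in its consideration. {\em Cancer
Chemother. Rep.} {\bf 50}, 163--170.

\bibitem{mh} Mantel, N. and Haenszel, W. (1959). Statistical aspects
of the analysis of data from retrospective studies of disease. {\em J.
Natl. Cancer Inst.} {\bf 22}, 719--748.

\bibitem{pstu} Peccati, G., Sol\'e, J.L., Taqqu, M.S. and Utzet, F.
(2010). Stein's method and normal approximation of Poisson
functionals. {\em Ann. Probab.} {\bf 38}, 443--478.

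\bibitem{ra} Rai\v{c}, M. (2007). CLT-related large deviation bounds
based on Stein's method. {\em Adv. Appl. Probab.} {\bf 39}, 731--752.

\bibitem{sam} Samuelsen, S.O. (2003). Exact inference in the
proportional hazard model: possibilities and limitations. {\em
Lifetime Data Anal.} {\bf 9}, 239--260.

\bibitem{sato} Sato, T. (1990). Confidence limits for the common odds
ratio based on the asymptotic distribution of the Mantel-Haenszel
estimator. {\em Biometrics} {\bf 46}, 71--80.

\bibitem{ts} ter Schure, J., P\'erez-Ortiz, M.F., Ly, A. and
Gr\"unwald, P. (2024). The anytime-valid logrank test: error control
under continuous monitoring with unlimited horizon. {\em New England
J. Statist. Data Sci.} {\bf 2}, 190--214.

\bibitem{to} Torrisi, G.L. (2016). Gaussian approximation of nonlinear
Hawkes processes. {\em Ann. Appl. Probab.} {\bf 26}, 2106--2140.

\bibitem{vpru} Vandin, F., Papoutsaki, A., Raphael, B.J. and Upfal, E.
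(2015). Accurate computation of survival statistics in genome-wide
studies. {\em PLoS Comput. Biol.} {\bf 11}, e1004071.

\bibitem{wlg} Wang, R., Lagakos, S.W. and Gray, R.J. (2010). Testing
and interval estimation for two-sample survival comparisons with small
sample sizes and unequal censoring. {\em Biostatistics} {\bf 11},
676--692.

\bibitem{zfy} Zhang, Z.-Z., Fujii, Y. and Yanagawa, T. (2000). On
Mantel-Haenszel type estimators in simple nested case-control studies.
{\em Comm. Statist. Theory Methods} {\bf 29}.

\end{thebibliography}
\end{document}
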